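# MONOMIAL RESOLUTIONS IN FOUR VARIABLES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field and $M$ a non-zero monomial ideal in $S=k[x_1,\dots,x_n]$. We ask when the minimal free resolution of $M$ is the chain complex of a geometric object. Bayer, Peeva and Sturmfels [BPS, Theorem 3.2] proved that the Scarf complex is such an object when $M$ is generic. If $M$ is also artinian, then this complex triangulates a simplex. Their theorem was extended to a wider notion of genericity in [MSY].

Without genericity one has to replace simplicial complexes by regular cell complexes, as in [BS]. Miller [Mi] then removed the hypothesis for $n=3$: every trivariate monomial ideal is minimally resolved by a planar map. Nothing of this kind holds for large $n$ [RW, Ve], and for $n\ge 6$ even the Betti numbers can depend on $k$.

For the intermediate cases, Betti numbers are studied in [Al, RY]. Felsner and Kappes [FK] sought a higher-dimensional form of the trivariate theory, and found that the corners of a four-dimensional staircase need not form a face lattice. There are also minimal resolutions of all monomial ideals that do not come from cell complexes [CT, EMO], and minimal CW resolutions of ideals with few generators [FFGY].

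In this paper we determine exactly for which $n$ genericity can be dropped. We identify monomials with their exponent vectors, so that $\le$ means divisibility.

**Construction 1.1.** *(Cellular resolutions [BPS, BS])* A *labeled complex* is a finite CW complex $X$ with a label $\ell(\sigma)\in\mathbf N^n$ on each cell, such that $\ell(\tau)\le\ell(\sigma)$ whenever $\tau$ meets the closure of $\sigma$. The cells with label $\le a$ form a subcomplex $X_{\le a}$. We say that $X$ *resolves* $M$ if $X_{\le a}$ is contractible for $a\in M$ and empty for $a\notin M$. The homogenized chain complex $\mathbf F_X$ is then a free resolution of $M$ over every field, because its part of degree $a$ is the chain complex of $X_{\le a}$.

The complex $X$ is *regular* if the boundary of each cell is an embedded sphere. In that case $\mathbf F_X$ is minimal precisely when no cell has the same label as one of its facets. ∎

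**Theorem 1.2.** *Let $M$ be any non-zero monomial ideal in $n\le4$ variables.*

*(a) There is a regular cell complex $X$, independent of $k$, such that $\mathbf F_X$ is the minimal free resolution of $M$.*

*(b) If $n=4$ and $M$ is proper and artinian, then $X$ can be chosen to be a decomposition of the three-dimensional ball.*

**Theorem 1.3.** *There is an ideal generated by six monomials in five variables whose minimal free resolution is not supported on a regular cell complex over any field.*

Thus the range $n\le 4$ is optimal. Moreover, "regular" cannot be strengthened to "polyhedral" in Theorem 1.2 (Example 6.2).

We slice $M$ along the last variable and stack planar resolutions of the slices. Algebraically this is the usual iterated mapping cone. The difficulty is to make it minimal while keeping the boundary of every cell embedded. Section 2 introduces planar resolutions that are non-minimal in a controlled way. In Section 3 we superimpose two of them and simplify the picture, adapting the classical removal of bigons between curves on a surface. The two parts of Theorem 1.2 are proved in Sections 4 and 5, and Theorem 1.3 in Section 6.

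## 2. Charts

In Sections 2 and 3 all ideals are proper artinian monomial ideals in three variables. We write $\varepsilon_1,\varepsilon_2,\varepsilon_3$ for the unit vectors and $\mathbf 1$ for their sum. A *corner* of $I$ is a vector $g+\mathbf 1$, where $g$ is maximal in $\mathbf N^3\setminus I$. Corners have positive coordinates and are pairwise incomparable.

A *map* is a finite connected graph embedded in the 2-sphere. Its vertices, edges and faces are open cells, and all topology is piecewise linear. One face $O$ is called *outer* and has the label $\infty$, which exceeds all other labels. A contractible subcomplex not containing $O$ contains everything inside each of its cycles.

**Definition 2.1.** A *chart* of $I$ is a labeled map $\Gamma$ resolving $I$ such that

1. distinct vertices have distinct labels;
2. the inner faces are labeled by distinct corners of $I$;
3. no vertex has degree one.

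**Lemma 2.2.** *Let $\Gamma$ be a chart of $I$.*

*(a) Every corner labels a face, and every face is bounded by a cycle.*

*(b) Every label on the outer cycle has a zero coordinate. For each $i$, some vertex of the outer cycle has $\ell_i=0$.*

*(c) For every edge $f$ the complex $\Gamma_{\le\ell(f)}$ is a tree. In particular, $\ell(f)$ is neither a corner nor a minimal generator of $I$.*

*Proof:* Fix a corner $b$. Let $U_i$ and $V_i$ be the subcomplexes defined by $\ell_i<b_i$ and by $\ell_i=0$. In each of these two families, the members and their pairwise intersections are contractible, and the triple intersection is empty. So $U=\bigcup U_i$ and $V=\bigcup V_i$ have the homology of a circle, and $V\subset U$ induces an isomorphism.

The complex $V$ is a graph. Its unique cycle $C$ meets each $V_i$, since the union of the other two is contractible. Now $U$ contains all inner faces not labeled $b$, and $C$ does not bound in $U$. Hence some face inside $C$ has label $b$. This holds for every $b$, so all inner faces lie inside $C$. As there are no vertices of degree one, $C$ is the boundary of $O$. This proves (b).

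An inner face $T$ is the only face of $\Gamma_{\le\ell(T)}$. The graph of this contractible complex therefore has exactly one cycle, which encloses no face other than $T$. By condition 3 it encloses nothing else. This proves (a).

Suppose that $\ell(f)\ge\ell(T)$ for an edge $f$. Then the faces on the two sides of $f$ must be $T$ and $O$, contrary to (b). So $\Gamma_{\le\ell(f)}$ has no faces, and (c) follows. ∎

A vertex is *live* if its label is a minimal generator, and *dead* otherwise. If $u$ is dead, then $\Gamma_{\le \ell(u)}$ is connected and has a second vertex, so some edge at $u$ has label $\ell(u)$. We choose one such edge and call it the *stem* of $u$. Its other end has a strictly smaller label.

To *contract* the stem is to merge $u$ into that other end. This contracts an edge of $\Gamma_{\le a}$ if $a\ge\ell(u)$, and leaves $\Gamma_{\le a}$ unchanged otherwise. Hence it turns a chart into a chart.

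**Construction 2.3.** *(Adding one monomial)* Let $T$ be a face of a chart $\Gamma$ of $I$, with label $b=g+\mathbf 1$ and $g\neq0$. Throughout, $\{h,i,j\}=\{1,2,3\}$.

*Insertion.* The only cycle of $\Gamma_{\le b}$ is $\partial T$. So the sets $A_i=\partial T\cap\Gamma_{\le b-\varepsilon_i}$ and their pairwise intersections are paths or empty. The $A_i$ cover $\partial T$ by Lemma 2.2(c), and they have no common point since $g\notin I$. Hence we can pick vertices $u_h\in A_i\cap A_j$. They cut $\partial T$ into three arcs, and the arc from $u_h$ to $u_j$ lies in $A_i$.

Place a vertex with label $g$ in $T$, and join it to each $u_h$ by an edge with label $g+\varepsilon_h$. Give the label $b-\varepsilon_i$ to the resulting face $T_i$ that contains the arc from $u_h$ to $u_j$. A vertex that dies when $g$ is added has label $g+\varepsilon_h$ for some $h$, so it equals $u_h$. We take its new edge as its stem.

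*Deletion.* For $i=1,2,3$ in turn, suppose that some edge of $\partial T_i$ has label $b-\varepsilon_i$. Then some such edge $f$ is not a stem. Indeed, if the stem of $u$ is such an edge, then $u$ is interior to the arc from $u_h$ to $u_j$. The other edge of the arc at $u$ then has the same label, and two stems never have equal labels. Delete $f$, and merge $T_i$ into the face $F$ on the other side of $f$. The face $F$ keeps its label.

*Pruning.* While there is a vertex of degree one, contract its stem. ∎

**Lemma 2.4.** *Construction 2.3 produces a chart of $I+\langle g\rangle$.*

*Proof:* Insertion changes $\Gamma_{\le a}$ only if $a\ge g$. According as $a_i>g_i$ holds for $0$, $1$, $2$ or $3$ indices, it creates a point, attaches a pendant edge, attaches a disc along an arc, or subdivides $T$. Deletion leaves the space $\Gamma_{\le a}$ unchanged unless $a\ge\ell(f)$ and $a\not\ge\ell(F)$, in which case it is an elementary collapse. So the map resolves $I+\langle g\rangle$.

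Suppose that $T_i$ is not merged, and put $b'=b-\varepsilon_i$. Then the cycle $\partial T_i$ lies in the union of the three subcomplexes defined by $\ell\le b'-\varepsilon_s$, for $s=1,2,3$. These contain no faces, so they and their intersections are trees or empty. Their nerve must therefore be the boundary of a triangle. This says that $b'$ is a corner of $I+\langle g\rangle$. The corners of $I$ other than $b$ remain corners.

Finally, let $u$ have degree one, with edge $f$. If $\ell_i(f)>\ell_i(u)$, then $u$ is isolated in the subcomplex defined by $\ell_i\le\ell_i(u)$. But that subcomplex is connected and contains two pure powers. So $\ell(f)=\ell(u)$, the vertex $u$ is dead, and $f$ is its stem. Thus pruning is well defined. ∎

Starting from the triangle that resolves $\langle x_1^N,x_2^N,x_3^N\rangle$ for large $N$, adding monomials, and finally contracting all stems, we obtain:

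**Corollary 2.5.** *Every ideal has a chart without dead vertices.*

This recovers Miller's theorem. Dead vertices will be needed to carry an edge unchanged from one slice to the next after its endpoints have ceased to be minimal generators.

## 3. Overlays

Fix ideals $I\subseteq J$ and a chart $\Gamma$ of $I$. Call the vertices and edges of $\Gamma$ *old*, and all those created later *new*.

**Construction 3.1.** Pass from $I$ to $J$ by Construction 2.3, each time adding a maximal monomial of $J$ that is still missing. In each deletion, choose $f$ to be new if possible. At the end, while some dead vertex lies on no old edge other than its stem, contract that stem.

Let $\Gamma'$ be the resulting chart of $J$, and let $G$ consist of its old vertices and old edges. The ends of an old edge never change, so $G$ is a common subgraph of $\Gamma$ and $\Gamma'$. It has two properties:

**(G1)** A dead vertex of $\Gamma$ belongs to $G$ if and only if its stem does.

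**(G2)** Every dead vertex of $\Gamma'$ lies on an edge of $G$ other than its stem.

Let $P$ be the chart of $I$ obtained from $\Gamma$ by contracting all stems not in $G$. It contains $G$, its vertices outside $G$ are live, and its faces correspond to those of $\Gamma$.

A face $T$ of $\Gamma$ *survives* if it is outer or its label is a corner of $J$. We then write $T'$ for the face of $\Gamma'$ with the same label. The other faces of $\Gamma'$ are *new*. ∎

A dual graph $\Gamma'^*$ partitions the sphere into points $F^*$, open arcs $f^*$ and open discs $v^*$, indexed by the faces, edges and vertices of $\Gamma'$. We write $O^*$ for the point of the outer face. An *overlay* is a drawing of $P$ and $\Gamma'^*$ on one sphere, meeting only in transverse crossings of edges, such that:

**(O1)** If a cell $\sigma$ of $P$ meets $\tau^*$, then $\ell(\tau)\le\ell(\sigma)$.

**(O2)** Each vertex $u$ of $G$ lies in $u^*$. Each edge $f$ of $G$ has exactly one crossing, which is with $f^*$.

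**(O3)** No edge of $P$ crosses the dual of a new edge with the same label.

**(O4)** If $T$ survives, then $\overline T\cap\Gamma'^*$ is a star. It consists of $T'^*$ and an initial segment of each half-edge at $T'^*$.

**Lemma 3.2.** *An overlay exists.*

*Proof:* Keep $\Gamma$ fixed, start with its own dual graph, and modify the dual graph along with Construction 3.1. We maintain (O1)–(O4) with $\Gamma$ in place of $P$.

An insertion replaces a dual vertex by a tiny triangle. It does not involve a surviving face. A contraction erases a dual edge. Neither operation creates crossings or raises the label of the dual cell containing a given point.

To delete $f$, drag $T_i^*$ along $f^*$ into $F^*$, prolonging the other dual edges at $T_i^*$ parallel to $f^*$. Each crossing with $f^*$ is replaced by crossings with the duals of the other edges $f'$ of $T_i$. All cells of $\overline{T_i}$ have label at most $\ell(f)$, so (O1) persists. The remaining old edges do not cross $f^*$, so (O2) persists. A star containing a segment of $f^*$ receives parallel segments instead, so (O4) persists.

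For (O3), suppose that an edge $e$ of $\Gamma$ now crosses $f'^*$, where $f'$ is new and $\ell(f')=\ell(e)$. Then $\ell(f)=\ell(e)$, so $f$ is old by (O3). Our choice of $f$ forces $f'$ to be a stem. The label of a new stem either lies outside $I$ or is a minimal generator of $I$. By Lemma 2.2(c) it cannot equal $\ell(e)$.

Stems are never deleted. So at the end, the stems of $\Gamma$ outside $G$ have no crossings, and we contract them inside the regions that contain them. ∎

A *lens* in an overlay is a closed disc $L$ that contains a crossing, does not contain $O^*$, and is bounded by two arcs $\alpha$ and $\beta$. Here $\alpha$ must lie in a non-surviving face $T$ of $P$, and $\beta$ in a region $v^*$.

**Lemma 3.3.** *If an overlay has a lens, then there is an overlay with fewer crossings.*

*Proof:* Note that $\ell(v)\le\ell(T)$ by (O1). We establish three facts.

*(i) If $\tau^*$ meets $L$, then $\ell(\tau)\le\ell(T)$.* The dual cells with label $\le\ell(T)$ form an open set that contains $\partial L$. It is homotopy equivalent to the contractible complex $\Gamma'_{\le\ell(T)}$. Its complement is therefore connected. The complement contains $O^*$, so it misses $L$.

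*(ii) If a cell $\sigma$ of $P$ meets $L$, then $\ell(\sigma)\ge\ell(v)$.* Let $\ell_i(v)>0$. The subcomplex of $P$ defined by $\ell_i<\ell_i(v)$ is connected, and it misses $\partial L$ by (O1). By Lemma 2.2(b) it contains a vertex $u$ of the outer cycle. Since $u\notin v^*$, condition (O4) gives a path from $u$ to $O^*$ in $\overline O\setminus v^*$. This path misses $\partial L$. So the whole subcomplex lies outside $L$.

*(iii) No vertex of $G$ other than $v$ lies in $L$.* Otherwise, choose such a vertex $u$ with maximal label. By (ii) we have $\ell(u)>\ell(v)$, so $u$ is dead in $\Gamma'$. By (O2), an edge of $G$ at $u$ can meet $\partial L$ only if its other end is $v$. Hence every neighbor of $u$ in $G$ lies in $L$ or equals $v$, and has label $\ge\ell(v)$.

By (G2) there is an edge $f=uu'$ of $G$ that is not the stem of $u$. The maximality of $\ell(u)$ gives $\ell(u')<\ell(f)$. So $u'$ is joined to $v$ within $\Gamma'_{\le\ell(u')}$, by a path avoiding $f$. If $\ell(u)<\ell(f)$, the same holds for $u$.

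If $\ell(u)=\ell(f)$, then $u$ is already dead in $\Gamma$, and its stem belongs to $G$ by (G1). The other end of the stem has label $\ge\ell(v)$ and $<\ell(f)$, so again $u$ is joined to $v$ without using $f$. In both cases $f$ lies on a cycle of $\Gamma'_{\le\ell(f)}$. This contradicts Lemma 2.2(c), and (iii) follows.

Now choose arcs $\alpha'$ and $\beta'$ through the interior of $L$, with the same ends as $\alpha$ and $\beta$. Choose them so that the sliver between $\alpha$ and $\alpha'$ lies in $T$, and the sliver between $\beta$ and $\beta'$ lies in $v^*$. Move $P$ by a homeomorphism that is supported in $L$ and takes $\alpha'$ to $\beta'$.

Afterwards every point of $L$ lies in $T$ or in $v^*$. All crossings in $L$ have disappeared and none has been created, so (O3) holds. Facts (i) and (ii) give (O1).

If the crossing of an edge of $G$ had been in $L$, then each end of that edge would have been in $L$ or equal to $v$. This is excluded by (iii). Also by (iii), the only vertex of $G$ that can have moved is $v$, and it still lies in $v^*$. So (O2) holds.

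The star of a surviving face misses $\partial L$. Its center lies outside $L$ by (i), since corners are incomparable. So the star misses $L$. The part of the closed face that lay in $L$ has moved into $v^*$, and (O4) holds. ∎

**Theorem 3.4.** *There is an overlay such that the sets*
$$T\cap v^*,\qquad T\cap f^*,\qquad e\cap v^*$$
*are connected or empty, for all faces $T$ and edges $e$ of $P$ and all vertices $v$ and edges $f$ of $\Gamma'$. Each non-empty set $T\cap v^*$ is an open disc.*

*Proof:* Take an overlay with the fewest crossings. By Lemma 3.3 it has no lens.

For a surviving face $T$ the assertions follow from (O4), since $\partial T'$ is a cycle. They also follow for an edge $e$ of $T$, unless $e$ carries all the crossings of $\partial T$. In that case $\Gamma'_{\le\ell(e)}$ would contain $\partial T'$ and the inner faces that it encloses. This contradicts Lemma 2.2(c) if $T$ is inner, and Lemma 2.2(b) if $T$ is outer. In each remaining case, a failure produces a lens.

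Suppose that $T\cap v^*$ is disconnected. Join two of its components by an arc in $T$ and by an arc in $v^*$, in general position. Some two common points of these arcs are consecutive on the first arc and lie in different components. The subarcs $\alpha,\beta$ between these two points bound a disc $L$ not containing $O^*$. Suppose that $L$ contains no crossing. Then the two graphs meet $L$ in disjoint compact sets, neither of which separates the two points in $L$. Hence their union does not separate them either, which is a contradiction. So $L$ is a lens.

Suppose that $e\cap v^*$ is disconnected. Take a subarc of $e$ running from one visit to $v^*$ to the next, and close it up to a simple curve by an arc in $v^*$. Push the subarc slightly off $e$, toward the side of the curve that contains $O^*$. It now lies in a face of $P$, which does not survive by the case already treated. The curve bounds a lens.

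If $T\cap f^*$ is disconnected, do the same with a subarc of $f^*$ and an arc in $T$.

Finally, if $T$ does not survive, then the complements of $T$ and of $v^*$ are connected and share the point $O^*$. So the connected open set $T\cap v^*$ has connected complement, and it is a disc. ∎

## 4. The cell complex

We keep the notation of Section 3 and fix an overlay as in Theorem 3.4. We also allow $J=\langle1\rangle$, with $I$ proper. In that case $\Gamma'$ is a single vertex $v$ with label $0$, the region $v^*$ is the whole sphere, $G$ is empty, and no face survives.

For a vertex $u$ of $P$, let $\phi(u)$ be the vertex of $\Gamma'$ whose region contains $u$. For an edge $e$ of $P$, the dual cells met by $e$ define a walk $\phi(e)$ in $\Gamma'$. By Theorem 3.4 this walk is a simple path, possibly of length zero.

**Construction 4.1.** *(The layer $Z$ between $\Gamma$ and $\Gamma'$)*

*Step 1.* Take disjoint copies of $P$ and $\Gamma'$. For each cell $\sigma$ of $P$ add a cell $\hat\sigma$ with label $\ell(\sigma)$, as follows. The edge $\hat u$ joins $u$ to $\phi(u)$. For $e=uu'$, the 2-cell $\hat e$ is bounded by $e$, $\hat u$, $\phi(e)$ and $\hat u'$. The 3-cell $\hat T$ is bounded by $T$, the cells $\hat e$ with $e\subset\partial T$, and the faces $F$ of $\Gamma'$ with $F^*\in T$.

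*Step 2.* Contract $\hat u$ for each vertex $u$ of $G$. For each edge $e$ of $G$ the cell $\hat e$ is now a bigon, and we flatten it to an edge. This identifies the two copies of $G$.

*Step 3.* Restore the stems that were contracted to form $P$. Each vertex $u$ of $P$ becomes a tree rooted at $u$. The edges of $P$ return to their original ends, and all other edges at $u$ stay at the root. The boundary of $\hat e$ acquires the tree paths from the ends of $e$ to their roots.

The result is a labeled complex $Z$ in which $\Gamma$ and $\Gamma'$ intersect in $G$. ∎

**Lemma 4.2.** *The complex $Z$ is a regular cell complex.*

*Proof:* Since $\phi(e)$ is simple, $\hat e$ is bounded by a cycle after each step. We must show that the boundary prescribed for $\hat T$ is a sphere.

On each edge $e$ of $\partial T$, choose a closed subarc that contains all its crossings, and shrink this subarc to a node. Join all these nodes to one further node outside $\overline T$. Together with $\partial T$ and $\overline T\cap\Gamma'^*$, this gives a graph on the sphere whose regions are all discs. Its cells correspond to those of $\partial\hat T$ in Step 1:

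| Cell of the graph | Cell of $\partial\hat T$ |
|---|---|
| outside node; node on $e$; point $F^*\in T$ | $T$; $\hat e$; $F$ |
| outside arc to $e$; arc of $\partial T$ through $u$; arc $T\cap f^*$ | $e$; $\hat u$; $f$ |
| outside region at $u$; region $T\cap v^*$ | $u$; $v$ |

By Theorem 3.4 this correspondence is a bijection, and it reverses incidences. So $\partial\hat T$ is the dual of a map on the sphere, hence a sphere.

In this sphere, Step 2 contracts disjoint edges and then flattens bigons. It makes no other identifications there, so we still have a sphere.

For Step 3, let $u$ be a vertex of $\partial T$, and let $e_1,e_2$ be the edges of $T$ at $u$. These are the only edges of the sphere whose ends can move away from $u$, and they are consecutive around $u$. The paths from their restored ends to the root form a tripod, possibly degenerate. The three sectors of the tripod belong to $T$ and to the cells on the other sides of $e_1$ and $e_2$. So Step 3 amounts to splitting vertices within the sphere. ∎

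**Lemma 4.3.** *(a) For every $a\in\mathbf N^3$, the complex $Z_{\le a}$ collapses to $\Gamma'_{\le a}$.*

*(b) Consider the cells of $Z\setminus\Gamma$ other than the pairs $T',\hat T$ with $T$ surviving. None of them has the same label as a facet that is also among these cells.*

*Proof:* (a) Remove the pairs $(T,\hat T)$, then the pairs $(e,\hat e)$. Next remove each restored vertex with its stem, working from the leaves toward the roots. Finally remove the pairs $(u,\hat u)$. Each removal is an elementary collapse of two cells with equal labels.

(b) By (G2), the label of a new vertex is a minimal generator of $J$, and it lies outside $I$. So it is not the label of an edge of $\Gamma'$ or of an edge $\hat u$.

A new face differs in label from its edges by Lemma 2.2(c). A cell $\hat e$ differs from its new edges in $\Gamma'$ by (O3). It differs from the edges $\hat u$ because such a vertex $u$ is live in $\Gamma$.

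If $T$ does not survive, then $\hat T$ differs from the cells $\hat e$ by Lemma 2.2(c). It differs from the new faces because $\ell(T)$ is not a corner of $J$. ∎

The pairs $T',\hat T$ must be left out when we stack the layers. The next definition records what remains in their place.

**Definition 4.4.** Let $X$ be a regular cell complex with labels in $\mathbf N^3\cup\{\infty\}$ that resolves $I$. A *front* on $X$ consists of a chart $\Gamma$ of $I$ whose graph is a labeled subcomplex of $X$, together with a subcomplex $D_T\subset X$ for each face $T$, such that

- $D_T$ is a disc with boundary $\partial T$, and all its labels are $\le\ell(T)$;
- $D_T$ meets the graph of $\Gamma$ only in $\partial T$.

**Proposition 4.5.** *Let $X$ have a front with chart $\Gamma$. Then $X$ is a subcomplex of a regular cell complex $X'$ that resolves $J$, in which no cell outside $X$ has the same label as a facet outside $X$. If $J$ is proper, then $X'$ has a front with chart $\Gamma'$.*

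*Proof:* Let $E_T$ be the disc $\partial\hat T\setminus T$. Glue $Z$ to $X$ along the graph of $\Gamma$, and replace each face $T$ of $\Gamma$ by $D_T$. Call the result $X''$. The disc $E_T$ meets $X$ only in the graph of $\Gamma$, so $E_T\cap D_T=\partial T$. Hence $\Sigma_T=D_T\cup E_T$ is a sphere, and $X''$ is regular.

If $a\notin I$, then $X''_{\le a}=Z_{\le a}$. If $a\in I$, then
$$X''_{\le a}/X_{\le a}\;=\;Z_{\le a}/\Gamma_{\le a},$$
and the complexes $X_{\le a}$, $Z_{\le a}$ and $\Gamma_{\le a}$ are contractible. In both cases Lemma 4.3(a) shows that $X''$ resolves $J$.

For each surviving face $T$, remove $T'$ and $\hat T$. No other 3-cell contains $T'$, because $T'^*\in T$. So these are elementary collapses of cells with equal labels. The remaining complex $X'$ resolves $J$, and Lemma 4.3(b) gives the condition on labels.

For a new face $F$ put $D_F=\overline F$. For a surviving face $T$ put $D_{T'}=\Sigma_T\setminus T'$, which is a disc with boundary $\partial T'$. By (O4) we have $E_T\cap\Gamma'=\overline{T'}$. Moreover,
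$$D_T\cap\Gamma'\;=\;D_T\cap G\;\subset\;\partial T\;\subset\;E_T .$$
So $D_{T'}$ meets the graph of $\Gamma'$ only in $\partial T'$. ∎

*Proof of Theorem 1.2(a):* We may assume that $n=4$ and that $M$ is proper. Suppose first that $M$ is artinian. Its slices $I_c=\{a\in\mathbf N^3:(a,c)\in M\}$ form a chain
$$I_0\subseteq I_1\subseteq\dots\subseteq I_{N-1}\subsetneq I_N=\langle1\rangle .$$
Let $X_0$ be a chart of $I_0$ without dead vertices, including its outer face. It has the front $D_T=\overline T$. By Lemma 2.2(c), no cell of $X_0$ has the label of one of its facets. Proposition 4.5 yields complexes $X_0\subseteq X_1\subseteq\dots\subseteq X_N$, where $X_c$ resolves $I_c$.

Let $X$ consist of the cells of $X_N$ with finite labels. Give a cell $\sigma$ that first appears in $X_c$ the label $(\ell(\sigma),c)$. Then $X_{\le(a,c)}=(X_c)_{\le a}$ for $c\le N$, so $X$ resolves $M$. No cell has the label of one of its facets, so $\mathbf F_X$ is minimal.

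For general $M$, let $b$ be the least common multiple of its minimal generators. Construct $X$ for the artinian ideal $M+\langle x_i^{b_i+1}:1\le i\le4\rangle$, and take the subcomplex $X_{\le b}$. ∎

**Remark 4.6.** Each cell of $X$ is labeled by the least common multiple of its vertices, as required in [BS]. Indeed, suppose that $\sigma$ has positive dimension and $\partial\sigma\subset X_{\le a}$ for some $a<\ell(\sigma)$. Then $\partial\sigma=\partial\gamma$ for a chain $\gamma$ in $X_{\le a}$, and the cycle $\sigma-\gamma$ bounds in $X_{\le\ell(\sigma)}$. So $\sigma$ is a facet of a cell with the same label, which contradicts minimality. ∎

## 5. The artinian case

We now extend [BPS, Corollary 4.5], in its topological form, to all artinian ideals in four variables. We use two results on 3-manifolds. By Perelman's theorem, a closed simply connected 3-manifold is a sphere [MT]. By Alexander's theorem, a piecewise linear 2-sphere in the 3-sphere bounds a ball on each side.

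Call the following subcomplexes of $X_c$ its *chambers*: the sphere $X_0$, the boundaries of the 3-cells, and, for $c<N$, the discs $D_T$ of the front.

**Lemma 5.1.** *Each 2-cell of $X_c$ lies in exactly two chambers. For each vertex or edge $\rho$, the chambers containing $\rho$ are connected to one another through 2-cells containing $\rho$.*

*Proof:* Both statements are clear for $c=0$. In Proposition 4.5 each chamber $D_T$ is enlarged by $E_T$ or by $E_T\setminus T'$, and each new face becomes a chamber. A cell $\hat e$ lies in the chambers of the two faces at $e$. A new face $F$ lies in its own chamber and in that of the face containing $F^*$. This proves the first statement. It also connects the chamber $\overline F$ to an enlarged chamber.

Let $\rho$ be a vertex or edge of $Z$. We claim that the faces $T$ with $\rho\subset E_T$ can be joined by crossing edges $e$ of $P$ for which $\rho\subset\partial\hat e$ or $\rho\subset\overline e\subset G$. There are four cases.

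- If $\rho$ is in $\Gamma'$, move within the connected set $\rho^*$.
- If $\rho$ is an edge of $P$ outside $G$, cross that edge.
- If $\rho$ is $u$ or $\hat u$, for a vertex $u$ of $P$ outside $G$, go around $u$.
- If $\rho$ is a restored vertex $u$ or its stem, go around the subtree hanging from $u$, from one side of the stem to the other.

When $\rho\subset\overline e\subset G$, both faces at $e$ already have $\rho$ in their discs $D_T$. So the second statement follows by induction. ∎

*Proof of Theorem 1.2(b):* Attach a 3-cell $B$ to $X_N$ along the sphere $X_0$, and call the result $Y$. The chambers of $X_N$ are the boundaries of the 3-cells of $Y$. By Lemma 5.1, the link of each edge of $Y$ is a circle, and the link of each vertex is a closed connected surface.

Besides $B$, only two cells of $Y$ lie outside $X$. They are the outer face $O$ of $X_0$ and the 3-cell $B'$ attached to the outer disc of the last front. The complex $X_N=X\cup O\cup B'$ collapses to the contractible complex $X$. So $Y$ is homotopy equivalent to the 3-sphere, and
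$$0\;=\;\chi(Y)\;=\;\sum_v\Bigl(1-\tfrac12\chi(\operatorname{link}v)\Bigr).$$
Every summand is non-negative, so all vertex links are spheres. Thus $Y$ is a closed simply connected 3-manifold, hence a sphere.

The disc $\partial B'\setminus O$ is a union of closed cells $\hat e$, with $e$ on the outer cycle of some chart. By Lemma 2.2(b), each of its labels vanishes in one of the first three coordinates.

The cells of $X_0$ with this property all lie on $\partial O$. Indeed, $X_0$ has no dead vertices, so its subcomplex $\ell_i=0$ is a tree on the minimal generators of a bivariate ideal. Consecutive generators must be adjacent, since no other generator divides their least common multiple. So the three trees are paths, and together they form the outer cycle.

It follows that the closures of $B$ and $B'$ meet exactly in the disc $\overline O$. Their union is a ball, and $X$ is the complement of its interior. By Alexander's theorem, $X$ is a ball. ∎

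## 6. Five variables

We use the following observation of Miller and Peeva on *rigid* ideals; see [CM].

**Lemma 6.1.** *Suppose that in each homological degree of a minimal free resolution, the multidegrees of the basis elements are distinct and pairwise incomparable. Then the positions of the non-zero entries of the differentials do not depend on the choice of homogeneous bases.*

*Proof:* Each homogeneous basis element is determined up to a scalar by its multidegree. ∎

*Proof of Theorem 1.3:* Let $M\subset k[x,y,z,t,w]$ be generated by
$$m_1=wxyz,\quad m_2=wzt,\quad m_3=wx^3y^3,\quad m_4=x^2y^2z^2,\quad m_5=y^4t^2,\quad m_6=x^4t^3 .$$
Let $K$ be the two-dimensional complex on $\{1,\dots,6\}$ formed by the six polygons
$$1253,\quad 1263,\quad 356,\quad 1254,\quad 1264,\quad 456,$$
whose vertices are listed in cyclic order. Its ten edges are
$$12,\ 13,\ 14,\ 25,\ 26,\ 35,\ 36,\ 45,\ 46,\ 56.$$
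Label each cell by the least common multiple of its vertices.

Call a set of indices *closed* if it consists of all the generators that divide some monomial. Bounding the exponent of a single variable gives these proper closed sets:

| Variable | Closed sets |
|---|---|
| $x$ | $25,\ 125,\ 1245,\ 12345$ |
| $y$ | $26,\ 126,\ 1246,\ 12346$ |
| $z$ | $356,\ 12356$ |
| $t$ | $134,\ 1234,\ 12345$ |
| $w$ | $456$ |

Every proper closed set is an intersection of these. The non-empty intersections are:

- the vertex sets of all the cells of $K$;
- $123$, $124$, $125$, $126$, $134$ and $1234$, which induce trees;
- $12345$, $12346$ and $12356$, which induce discs.

So every non-empty proper subcomplex $K_{\le a}$ is contractible.

The first three polygons form a disc with boundary $256$. The last three form the image of a second disc, attached along the closed walk $1,2,5,6,2,1$. Hence $K$ is homotopy equivalent to a 2-sphere, and its fundamental cycle contains all six polygons with coefficients $\pm1$.

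Attach a 3-cell along a homotopy equivalence, with label $\operatorname{lcm}(m_1,\dots,m_6)$. This gives the minimal free resolution of $M$ over every field, with Betti numbers $6,10,6,1$. The vertex sets of the cells are closed, so two labels are comparable only if the vertex sets are. Thus Lemma 6.1 applies.

In a regular cell complex, the facets of a cell are exactly the cells that occur in its boundary with non-zero coefficient. A regular cell complex supporting this resolution would therefore have a 3-cell with four facets through the edge $12$. But an edge in a regular decomposition of the 2-sphere lies on exactly two faces. ∎

**Example 6.2.** Omit $m_4$ and set $w=1$. The same check of closed sets shows that
$$\langle\, xyz,\ zt,\ x^3y^3,\ y^4t^2,\ x^4t^3\,\rangle$$
is minimally resolved by the two quadrilaterals $1253$ and $1263$. They share the two edges $12$ and $13$. By Lemma 6.1, no polyhedral complex supports this resolution. Related failures of the lattice property in four variables appear in [FK, CM]. ∎

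The ideal in Theorem 1.3 has repeated non-zero exponents only in $z$ and $w$. So for $n\ge5$, genericity cannot be waived even in two of the variables. We have not been able to decide the one remaining case.

**Problem.** *Let $n\ge5$, and suppose that only one variable has a repeated non-zero exponent among the minimal generators of $M$. Is the minimal free resolution of $M$ supported on a regular cell complex?*
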